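\documentclass[prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Lo}{\mathcal L}

\begin{document}

\title{Exact scaling of dynamical heterogeneities at higher-order glass singularities, and its breakdown with quenched disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Inhomogeneous Mode-Coupling Theory close to the glass singularities $A_n$ of any order $n\ge3$. We prove that the dynamical susceptibility converges to an explicit integral, for any number of correlators and any direction of approach. At the $A_3$ point it is proportional to $\xi^2\,{}_1F_1(1;11/4;-q_0^2\xi^2)$, so that correlations have a Gaussian tail. At an $A_n$ point $\xi$ grows as $(\ln t)^{(n-1)/(n-2)}$. We then prove that the $A_3$ law $\xi\sim\ln^2t$ can fail even in mean field: in a model with quenched disorder and the same static exponents, $\xi$ grows as $(\ln t/\ln\ln t)^{1/2}$.
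\end{abstract}

\maketitle

In attractive colloids \cite{dawson}, liquids in porous media \cite{krakoviack} and randomly pinned liquids \cite{CB}, tuning two parameters makes the discontinuity of the glass transition vanish. Mode-Coupling Theory (MCT) describes this through singularities $A_n$, $n\ge3$, which lie beyond the ordinary $A_2$ transition. Their two-point functions relax logarithmically and are known in detail \cite{GS89,GSperl,LR}. Much less is known about their spatial structure. Using Inhomogeneous MCT (IMCT) \cite{IMCT}, Nandi {\it et al.} \cite{nandi} found that the dynamical length $\xi$ diverges as $\epsilon^{-1/3}$ at a distance $\epsilon$ from an $A_3$ point, and grows as $\ln^2t$ at the point itself. They stated scaling forms and checked them numerically, but left the scaling functions undetermined. They also asked whether $\ln^2t$ signals a connection with Sinai diffusion, and whether MCT gives the correct dynamics above six dimensions. Later work on dynamical susceptibilities \cite{laud22,laud25,laud26} has concentrated on the $A_2$ case. The aim of this paper is to determine the scaling functions for all $n\ge3$, with a proof, and to test how robust the $\ln^2 t$ law is.

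We begin with an informal argument. Let $G(t)$ be the distance of the correlator from its critical plateau. Let $W(G)$ be the static force, which plays the role of the derivative of the Franz-Parisi potential \cite{FP}. Near an $A_n$ point $W$ is a polynomial of degree $n$, and the law of G\"otze and Sj\"ogren \cite{GS89} reads
\begin{equation}\label{GSlaw}
\kappa\,\zeta(2)\,(dG/d\ln t)^2=W(G),
\end{equation}
where $\kappa$ is a constant. Add a stiffness $-\Gamma\nabla^2G$ and a weak source of wave vector $q_0$ to the right-hand side, and linearise. If $G$ itself is used as the clock, time drops out of the equation for the response $\chi$:
\begin{equation}\label{ode0}
2W\,\partial_G\chi=(W'+\Gamma q_0^2)\,\chi-\bar S .
\end{equation}
The solution that vanishes at early times, i.e.\ at large $G$, is
\begin{equation}\label{mix}
\chi=\bar S\int_G^\infty\frac{dG'}{2W(G')}\sqrt{\frac{W(G)}{W(G')}}\;e^{-q_0^2[\xi^2(G)-\xi^2(G')]},\qquad
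\xi^2(G)=\frac\Gamma2\int_G^\infty\frac{dG'}{W(G')} .
\end{equation}
The response thus spreads by diffusion, in a time set by the static potential. This argument differentiates an asymptotic expansion and assumes the form of the gradient term. We now state the exact result, which needs neither step.

We consider $M$ overdamped correlators,
\begin{equation}\label{mct}
\tau_k\dot\phi_k+\phi_k+\int_0^tm_k(t-s)\dot\phi_k(s)\,ds=0,\qquad\phi_k(0)=1 .
\end{equation}
The kernels $m_k=\F_k(\phi)$ are polynomials whose coefficients are non-negative and smooth in the control parameters $\varepsilon$. We use the following facts from \cite{GS95}. The solution is unique, and continuous in the coefficients on bounded time intervals. It is completely monotone, hence decreasing and convex. Its limit is the largest zero of $N_k(\phi)=\phi_k-(1-\phi_k)\F_k(\phi)$.

At the singularity, $\varepsilon=0$, this limit is $f\in(0,1)^M$. We take the generic case, where $K_c=\partial N/\partial\phi\,(f)$ has a simple zero eigenvalue with positive eigenvectors, normalised by $\psi^L\!\cdot\psi^R=1$. Set $G=\psi^L\!\cdot(\phi-f)$. The implicit function theorem defines a curve $\hat\phi(G)$ and the function $W(G)$ through
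\begin{equation}\label{curve}
N(\hat\phi)=W\psi^R,\qquad\psi^L\!\cdot(\hat\phi-f)=G .
\end{equation}
The singularity is $A_n$ if $W=\mu G^n+\dots$ at $\varepsilon=0$, with $\mu>0$. We also set $\kappa_k=[\psi^R_k/(1-f_k)]^2$ and $\kappa=\sum_k\psi^L_k\kappa_k$.

The susceptibility obeys the overdamped, finite-grid form of the IMCT equation \cite{IMCT},
\begin{equation}\label{imct}
\tau_k\dot\chi_k+\chi_k+\int_0^t\big[m_k(t-s)\dot\chi_k(s)+m^\chi_k(t-s)\dot{\tilde\phi}_k(s)\big]ds=S_k(t),\qquad
m_k^\chi=\sum_pH_{kp}(\phi,q_0)\chi_p .
\end{equation}
We take $\chi(0)=0$, since an initial value only modifies the source. The vertex $H$ is smooth and equals $\partial\F/\partial\phi$ at $q_0=0$. The shifted correlator is $\tilde\phi=I(q_0)\phi$, where the smooth matrix $I$ has unit row sums and $I(0)=\mathbb I$. We make three assumptions.

(i) $H_{kp}\ge0$, and $\tilde\phi_k$ is decreasing.

(ii) Let $K_{kp}=(1+\F_k)\delta_{kp}-(1-\tilde\phi_k)H_{kp}$, which equals $\partial N_k/\partial\phi_p$ at $q_0=0$. Along $\hat\phi$ its critical eigenvalue $\Lambda$ is even in $q_0$, as isotropy requires. At the singularity $\Lambda\simeq\Gamma q_0^2$ with $\Gamma>0$.

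(iii) The source is bounded and continuous. It tends to a constant $S^c$ as $t\to\infty$, $\phi\to f$ and $\varepsilon,q_0\to0$. We write $\bar S=\psi^L\!\cdot S^c$.

The usual schematic choice, $H=(1-{\rm const}\times q_0^2)\F'$ and $\tilde\phi=\phi$, is the simplest example. To take the scaling limit, write $W=\sum_j\epsilon_jG^j+O(G^{n+1})$ and let $\varepsilon$, $q_0$ and a scale $\delta$ tend to zero with
\[
\epsilon_j/\delta^{n-j}\to e_j\quad(j<n),\qquad\Gamma q_0^2/\delta^{n-1}\to z .
\]
Define $P(x)=\mu x^n+\sum_{j<n}e_jx^j$ and
\begin{equation}\label{X}
X(x,z)=\frac{\sqrt{P(x)}}2\int_x^\infty\frac{dy}{P(y)^{3/2}}\exp\Big[-\frac z2\int_x^y\frac{dy'}{P(y')}\Big].
\end{equation}

{\bf Theorem 1.} {\it Let $n\ge3$ and $P>0$ on $[x_0,\infty)$. Uniformly over the times at which $G(t)\ge x_0\delta$,
\begin{equation}\label{main}
\delta^{n-1}\chi_k(q_0,t)-\bar S\,\psi^R_k\,X\big(G(t)/\delta,z\big)\to0 .
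\end{equation}
If the largest real root $x_*$ of $P$ is simple, then (\ref{main}) holds uniformly over all $t\ge0$, with $X=1/[P'(x_*)+z]$ for $x\le x_*$.}

This is Eq.~(\ref{mix}) in scaled variables. The proof is in Appendix A. To convert $G$ into time we use the known law (\ref{GSlaw}) in the form
\begin{equation}\label{time}
\delta^{n/2-1}\ln t-\sqrt{\kappa\zeta(2)}\int_{G(t)/\delta}^\infty\frac{dy}{\sqrt{P(y)}}\to0\qquad(t\ge1,\ G\ge x_0\delta),
\end{equation}
which we also check there.

Consider first the singularity itself, where $P=\mu x^n$ and we may take $\delta=G(t)$. In Eq.~(\ref{mix}) substitute $\theta=\xi^2(G')/\xi^2(G)$. The square root becomes $\theta^\alpha$ with $\alpha=n/(2n-2)$. Hence, as $t\to\infty$ at fixed $q_0\xi$,
\begin{equation}\label{kummer}
\chi_k\simeq\frac{\bar S\psi^R_k}\Gamma\,\xi^2\int_0^1\theta^\alpha e^{-q_0^2\xi^2(1-\theta)}d\theta
=\frac{\bar S\psi^R_k\,\xi^2}{\Gamma(1+\alpha)}\;{}_1F_1(1;2+\alpha;-q_0^2\xi^2),
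\end{equation}
where $\Gamma$ is still the stiffness, and
\begin{equation}
\xi(t)\simeq\sqrt{\frac\Gamma{2(n-1)\mu}}\left[\frac{n-2}2\sqrt{\frac\mu{\kappa\zeta(2)}}\,\ln t\right]^{\frac{n-1}{n-2}} .
\end{equation}
For $A_3$ this gives $\xi\simeq(3\sqrt{\Gamma\mu}/4\pi^2\kappa)\ln^2t$, and it identifies the function $g$ of \cite{nandi} through ${}_1F_1(1;11/4;\cdot)$. For $A_4$ it gives $\xi\sim\ln^{3/2}t$. In the $F_{13}$ model $f=1/3$, $\mu=9/8$ and $\kappa=9/4$, so that $\chi(0,t)\simeq\bar S\ln^4t/(14\pi^4)$, with no free parameter.

The function (\ref{kummer}) has no pole in $q_0^2$. Its Fourier transform is a mixture of Gaussians, dominated at large distance by small $\theta$:
\begin{equation}
\chi(r,t)\propto(\xi/r)^{2+2\alpha}\,e^{-r^2/4\xi^2},\qquad r\gg\xi .
\end{equation}
The limit law of Sinai's walk has an exponential tail instead \cite{kesten}. The two problems therefore share the exponent of $\ln t$ when $n=3$, but not the scaling function.

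Away from an $A_3$ point, $P=\mu x^3+e_1x+e_0$. The two scaling functions introduced in \cite{nandi} correspond to $e_1=0$, with $\delta=|\epsilon_\perp|^{1/3}$, and to $e_0=0$, with $\delta=|\epsilon_\parallel|^{1/2}$. Equation (\ref{X}) gives both, and the whole crossover between them. The Ornstein-Zernike form is reached only at the end of the relaxation, when $x\to x_*$.

A different regime appears next to the line of $A_2$ transitions, where $P=\mu(x-x_1)^2(x+2x_1)+\sigma$ with $x_1>0$. Fix $x\in(-2x_1,x_1)$, so that the correlator has left the intermediate plateau. Let $\sigma\to0^+$ at fixed $v=z/(2\sqrt{c_1\sigma})$, where $c_1=3\mu x_1$. The integral (\ref{X}) concentrates near $x_1$. With $y-x_1=-\sqrt{\sigma/c_1}\cot\vartheta$ it becomes
\begin{equation}\label{alpha}
X\simeq\frac{\sqrt{P(x)}}{2\sigma\sqrt{c_1}}\int_0^\pi e^{-v\vartheta}\sin\vartheta\,d\vartheta
=\frac{\sqrt{P(x)}}{2\sigma\sqrt{c_1}}\;\frac{1+e^{-\pi v}}{1+v^2} .
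\end{equation}
This is the $\alpha$-regime form of \cite{IMCT}, with amplitude $\sigma^{-1}$, length $\sigma^{-1/4}$ and a $q_0^{-4}$ tail, now with an explicit scaling function. Only a $q_0^{-2}$ tail was found in \cite{nandi}. Equation (\ref{alpha}) shows that the $q_0^{-4}$ regime persists arbitrarily close to the $A_3$ point, in a wedge along the $A_2$ line.

We now turn to fluctuations. The Ginzburg estimate of \cite{nandi} compares $\xi^{4-d}$ with $G^2\sim\xi^{-4/(n-1)}$, which suggests an upper critical dimension $4n/(n-1)$. One might expect Theorem 1 to apply whenever this criterion is met. However, disorder also creates regions that relax by local jumps, whose importance at the $A_2$ transition was stressed in \cite{NBT}. We show that such jumps change the critical dynamics even when long-wavelength fluctuations are absent.

We use a mean-field version of MCT with random local couplings \cite{rizzo}. Each layer $j=1,2,\dots$ contains infinitely many units. A unit carries a quenched coupling $h$, drawn from a smooth density $p$ with compact support in $(0,\infty)$. Its correlator obeys Eq.~(\ref{mct}) with $\tau=1$ and
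\begin{equation}\label{model}
m=v_2\phi^2+u,\qquad u=h+J\langle\bar\phi\rangle_j,\qquad
\langle\bar\phi\rangle_j=\tfrac13(\bar\phi_{j-1}+\bar\phi_j+\bar\phi_{j+1}),
\end{equation}
where $J>0$ and $\bar\phi_j$ is the average over layer $j$. A frozen wall, $\bar\phi_0\equiv1$, probes the dynamical length.

Let $U(\phi)=\phi/(1-\phi)-v_2\phi^2$, and let $\Phi(u)$ be the largest solution of $U=u$ in $(0,1)$. For $27/8<v_2<4$ the function $U$ has a local minimum $u_c>0$ at some $\phi_c$. When $u$ falls below $u_c$, $\Phi$ jumps from $\phi_c$ to $\phi_c-\Delta$. The bulk plateau $f$ is the largest fixed point of the smooth map $T(y)=\int p(h)\Phi(h+Jy)\,dh$.

{\bf Theorem 2.} {\it Let $27/8<v_2<4$. Suppose that $f$ is an $A_3$ point, $y-T(y)=\mu(y-f)^3+\dots$ with $\mu>0$, and that $p(u_c-Jf)>0$. Then for all $j\ge1$ and all large $t$, up to constant factors on both sides,
\begin{equation}\label{thm2}
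\bar\phi_j(t)-f\asymp\frac1j+\sqrt{\frac{\ln\ln t}{\ln t}} .
\end{equation}}

Such points exist. Take $p$ bell-shaped with a non-degenerate maximum close to $u_c$, and let its width and $J$ tend to zero together. Then $T$ converges, with all derivatives, to the equation of state of the mean-field Random Field Ising Model (RFIM) \cite{sethna}. Its cusp is stable under smooth perturbations and lies at the maximum of $p$.

The static profile $1/j$ is that of any $A_3$ point. But the wall is now felt only up to $\xi\asymp(\ln t/\ln\ln t)^{1/2}$, and the bulk decay is much slower than $1/\ln^2t$. The reason is that a unit which crosses its threshold needs an interval of order $\ln(1/G)$ in $\ln t$ to complete its jump. These late units produce a lag that is linear in $dG/d\ln t$, and it dominates the quadratic term of Eq.~(\ref{GSlaw}). Appendix B turns this argument into a proof.

Finally, we return to the analogy with the RFIM. Theorem 2 gives $\ln t\asymp\xi^2\ln\xi$, where Theorem 1 gives $\ln t\sim\xi^{1/2}$. The exponent 2 equals the stiffness exponent of the RFIM in high dimensions, although the model contains no thermal activation. For the RFIM itself, the functional renormalisation group predicts ordinary power-law slowing down above six dimensions \cite{BT}. Sharing its static exponents therefore does not fix the dynamics of a glassy critical point. Both theorems concern mode-coupling equations, and we have not shown which law, if either, governs a particle system in finite dimensions. A simulation could test Eq.~(\ref{mix}) by plotting $\chi$ against the correlator rather than against time, as is done for four-point functions in \cite{laud26}.

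\section*{Appendix A: Proof of Theorem 1}

We call the set of times with $G\ge x_0\delta$ the window. For the second part of the theorem we take $x_0$ slightly below $x_*$, so that $P(x_0)<0$. Write $x=G/\delta$, $\omega=\max(G,\delta)$ and $\rho=\omega^{n/2}$. The symbol $o(\cdot)$ refers to the joint limit $t\to\infty$, $\delta\to0$ within the window. The constants $c,C>0$ do not depend on $t$ or $\delta$.

On bounded time intervals $\phi$ converges to the critical solution, for which $G$ decreases strictly to zero. Since each $\phi_k$ decreases and $\psi^L>0$, it follows that $\phi-f=o(1)$. By Taylor's formula, $W=\delta^nP(x)+o(\omega^n)$ and $W'=\delta^{n-1}P'(x)+o(\omega^{n-1})$.

Our tool is the following form, familiar from spin-glass dynamics (see e.g.\ \cite{LR}):
\begin{equation}
\B[a_1,a_2](t)=\int_0^t[a_1(t-s)-a_1(t)]\,[-\dot a_2(s)]\,ds=\iint_{s,s'<t<s+s'}\dot a_1(s')\,\dot a_2(s)\,ds\,ds' .
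\end{equation}
It is symmetric. If $a_2$ decreases, it is monotone in the increments $a_1(s)-a_1(t)$. Equation (\ref{mct}) is equivalent to
\begin{equation}\label{b}
b_k:=-\tau_k\dot\phi_k+\B[m_k,\phi_k]=N_k(\phi),
\end{equation}
and both terms of $b_k$ are non-negative.

{\it 1. The correlator stays close to the curve $\hat\phi$.} The map $(\phi,W)\mapsto(N(\phi)-W\psi^R,\ \psi^L\!\cdot(\phi-f))$ is a local diffeomorphism at $(f,0)$. It sends $(\phi(t),0)$ to $(b,G)$, and $(\hat\phi(G),W(G))$ to $(0,G)$. Hence $|\phi-\hat\phi|\le C|b|$. Because $\psi^LK_c=0$, we get $\psi^L\!\cdot b-W=\psi^L\!\cdot[N(\phi)-N(\hat\phi)]=o(|b|)$. Because $b\ge0$, we have $|b|\le C\psi^L\!\cdot b$. Therefore
\begin{equation}\label{close}
\psi^L\!\cdot b=(1+o(1))W(G),\qquad|b|+|\phi-\hat\phi(G)|\le C\rho^2 .
\end{equation}
In particular $W(G)\ge0$ at late times. In the second part of the theorem $G$ thus never reaches $x_0\delta$, and the window contains all times.

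{\it 2. The correlator varies slowly.} Let $\Delta G=G(t/2)-G(t)$. We have $\hat\phi'=\psi^R+o(1)$, and $K_c\psi^R=0$ gives $(\F'\psi^R)_k=\psi^R_k/(1-f_k)^2>0$. By (\ref{close}), both $\phi_k$ and $m_k$ drop by at least $c\Delta G-C\rho(t/2)^2$ between $t/2$ and $t$. The product of these two drops is at most $\B[m_k,\phi_k]\le C\rho^2$. Hence $\Delta G\le C\rho(t/2)$.

Since $n>2$, this implies $\omega(t/2)/\omega(t)\to1$. Iterating gives $\rho(s)\le C(t/s)^{1/4}\rho(t)$ for all $s\le t$, because $\rho$ is bounded above and below on bounded time intervals. Convexity gives $|\dot\phi_k|\le C|\dot G|\le C\Delta G/t$. Altogether, with $\rho=\rho(t)$,
\begin{equation}\label{potter}
|\dot\phi_k(s)|\le C\rho\,s^{-1}(t/s)^{1/4}\quad(0<s\le t),\qquad\rho\ge c\,t^{-1/4}\quad(t\ge1).
\end{equation}

{\it 3. A chain rule.} Say that a function $a$ has slope $a'=O(\nu)$ on the scale $\nu$ if it meets two conditions. First, $|\dot a(s)|\le C\nu\rho\,s^{-1}(t/s)^{1/4}$ for $s\le t$. Second, for each fixed $\theta\in(0,1)$,
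\[
a(\theta t)-a(t)=a'[G(\theta t)-G(t)]+o(\nu\rho).
\]
For two such functions,
\begin{equation}\label{chain}
\B[a_1,a_2]=a_1'a_2'\,\B[G,G]+o(\nu_1\nu_2\rho^2).
\end{equation}
Indeed, put $s=\theta t$ in the single integral for $\B[a_1-a_1'G,a_2]$ and divide by $\nu_1\nu_2\rho^2$. The integrand tends to zero pointwise. It is bounded by the integrable function $C[(1-\theta)^{-1/4}-1]\theta^{-5/4}$. Dominated convergence thus replaces $a_1$ by $a_1'G$, and symmetry does the same for $a_2$.

By (\ref{close}) and (\ref{potter}), $\phi_k$ and $\tilde\phi_k$ have slope $\psi^R_k$ on the scale 1, and $m_k$ has slope $(\F'\psi^R)_k$. Moreover $\dot\phi=O(\rho/t)=o(\rho^2)$. Projecting (\ref{b}) on $\psi^L$ yields
\begin{equation}\label{BGG}
\kappa\,\B[G,G]=\delta^nP(x)+o(\rho^2).
\end{equation}

{\it 4. An approximate solution.} Equation (\ref{imct}) reads $\Lo\chi=S$, where
\begin{align}
(\Lo w)_k&=\tau_k\dot w_k+[1+m_k(0)]w_k+\int_0^t\big[\dot m_k(s)w_k(t-s)+m_k^w(t-s)\dot{\tilde\phi}_k(s)\big]ds\label{L1}\\
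&=\tau_k\dot w_k+(Kw)_k-\B[m_k,w_k]-\B[m^w_k,\tilde\phi_k].\label{L2}
\end{align}
The function (\ref{X}) satisfies
\begin{equation}\label{ode}
(P'+z)X-2PX'=1 .
\end{equation}
The substitution $y=x/\theta$ shows that $x^{n-1}X$ is analytic in $1/x$ at infinity.

Fix a small $\eta>0$. At a simple root, l'H\^opital's rule gives $X\to X_*=1/[P'(x_*)+z]$, and then (\ref{ode}) gives $PX'\to0$. In that case we cut off $X-X_*$ smoothly in a small neighbourhood of $x_*$, and take $x_0$ close enough to $x_*$. Since $P=O(x-x_*)$, this changes $X$ and the right-hand side of (\ref{ode}) by at most $\eta$. In both cases $Y(G)=\delta^{1-n}X(G/\delta)$ obeys $|Y^{(i)}|\le C\omega^{1-n-i}$ for $i\le2$. The function $E(G)=2P(x)X'(x)$ is bounded, with $|dE/dG|\le C/\omega$.

Let $R(G)=\psi^R+o(1)$ be the right eigenvector of $K(\hat\phi(G),q_0)$ for the eigenvalue $\Lambda$. We continue it as a smooth positive function where $G$ is not small. Differentiating (\ref{curve}) gives $K(\hat\phi,0)\hat\phi'=W'\psi^R$, so that $\Lambda=(1+o(1))W'$ at $q_0=0$. By assumption (ii),
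\begin{equation}\label{Lam}
\Lambda=\delta^{n-1}[P'(x)+z]+o(\omega^{n-1}).
\end{equation}
Choose constant vectors $\chi^0,\chi^1$ with $K_c\chi^0=S^c-\bar S\psi^R$ and $(K_c\chi^1)_k=\kappa_k/\kappa-\psi^R_k$. This is possible because both right-hand sides are orthogonal to $\psi^L$. Define
\[
w(t)=Y(G)R(G)+E(G)\chi^1 .
\]
We use the bounds on $Y$ and $E$, and the fact that $\omega(s)\ge\omega(t)$ for $s\le t$. They show that, on the scale $\rho^{-2}$, $w_k$ has slope $\psi^R_kY'$ and $m^w_k$ has slope $(\F'\psi^R)_kY'$. By (\ref{chain}) and (\ref{BGG}), each $\B$ term in (\ref{L2}) equals $\kappa_kE/2\kappa+o(1)$. By (\ref{potter}), $\dot w=O(1/\rho t)=o(1)$. By (\ref{close}) and (\ref{Lam}), $Kw=(P'+z)X\psi^R+EK_c\chi^1+o(1)$. Adding these terms,
\begin{equation}\label{Lw}
\Lo w=[(P'+z)X-2PX']\,\psi^R+o(1),
\end{equation}
and the bracket is within $\eta$ of 1.

The same estimates on the scale 1 give $\Lo\chi^0=K_c\chi^0+o(1)$ and $\Lo R=\Lambda R+O(\omega^n)$. Since $\Lambda\ge c\,\omega^{n-1}$ when $x$ is large, we have $\Lo R\ge-C\delta^{n-1}$ at late times.

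{\it 5. Comparison.} Let $D=\chi-\bar Sw-\chi^0$ and $C_0=|\bar S|+1$. By step 4 and assumption (iii), there is a time $t_1$ such that, componentwise,
\[
|\Lo D|\le C_0\eta\,\psi^R,\qquad\Lo w\ge\psi^R/2,\qquad\Lo R\ge-C\delta^{n-1}
\]
for $t\ge t_1$ in the window and $\delta$ small. On $[0,t_1]$ the functions $w$ and $D$ are bounded uniformly in $\delta$, by Gronwall's lemma for $\chi$. So there is a constant $A$, independent of $\delta$, for which
\[
Z_\pm=4C_0\eta\,w+AR\pm D
\]
is positive on $[0,t_1]$. For small $\delta$ we have $\Lo Z_\pm>0$ after $t_1$.

Suppose that a component of $Z_\pm$ reached zero at a first time. By assumption (i), every term of (\ref{L1}) would be non-positive for that component, which is a contradiction. Hence $|D|\le4C_0\eta\,w+AR$ throughout the window. Now $X$ is bounded and vanishes at infinity, so $\delta^{n-1}w-X\psi^R\to0$ uniformly. Multiply the bound on $D$ by $\delta^{n-1}$, let $\delta\to0$, and then let $\eta\to0$. This proves the theorem.

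{\it 6. The time law.} Here $P>0$ on $[x_0,\infty)$. Let $\Theta=\sqrt{\kappa\zeta(2)}\,\delta^{1-n/2}\int_x^\infty dy/\sqrt P$ and $\rho_1^2=\delta^nP(x)/\kappa\zeta(2)$, so that $\rho_1\asymp\rho$. Suppose that $\Theta-(1+\eta)\ln t$ reaches its running maximum over $[1,t]$ at arbitrarily late times $t$, as $\delta\to0$. At such times
\[
G(\theta t)-G(t)\ge(1+\eta)\rho_1\ln(1/\theta)-o(\rho).
\]
Apply the monotonicity of $\B$ to each argument in turn, with dominated convergence as in step 3. Since $\B[\ln,\ln]=\zeta(2)$, we obtain $\kappa\B[G,G]\ge(1+\eta)^2\delta^nP-o(\rho^2)$, which contradicts (\ref{BGG}). Late running minima of $\Theta-(1-\eta)\ln t$ are excluded in the same way. Thus $|\Theta-\ln t|\le\eta\ln t+C_\eta$, which gives (\ref{time}).

\section*{Appendix B: Proof of Theorem 2}

The model is a limit of finite systems (\ref{mct}), obtained by discretising $p$ and truncating the layers. All its correlators are therefore completely monotone, with $|\dot\phi(s)|\le\min(1,1/s)$. For each unit, Eq.~(\ref{b}) reads
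\begin{equation}\label{unit}
-\dot\phi+\B[m,\phi]=(1-\phi)[U(\phi)-u].
\end{equation}
The left-hand side is positive and $u$ decreases, so $\phi$ cannot reach $\Phi(u(t))$ before time $t$. Thus $\phi(t)\ge\Phi(u(t))$.

Put $G_j=\bar\phi_j-f$ and $\hat T(y)=T(f+y)-f$. Then $G_j\ge\hat T(\langle G\rangle_j)$. The map $\hat T$ is increasing and Lipschitz, and $cy^3\le y-\hat T(y)\le Cy^3$ on $[0,1-f]$.

{\it 1. Jumps cannot be fast.} Let $g(t)=\inf_jG_j(t)$ and $u_h(t)=h+J[f+g(t)]$, which is a lower bound on $u$. Take a time $t$ at which $g=g(t)$ is small and positive. For a small constant $a>0$ set
\[
t'=t\,g^a,\qquad\eta=\min\{J[g(t')-g],\,g^2\}.
\]
Consider the units with $u_c-\eta\le u_h(t)<u_c$. They form a fraction at least $c\eta$ of each layer, because $p(u_c-Jf)>0$. They have $u_h(t')\ge u_c$, hence $\phi(t')\ge\phi_c$.

Let $y=\phi_c-\phi(s)$ for $s\in[t',t]$. While $0\le y\le\Delta/2$, the right-hand side of (\ref{unit}) is at most $C(y^2+g^2)$. The left-hand side is at least $\frac12s^2\dot m\dot\phi\ge c\,s^2\dot y^2$, since $|\dot m|$ and $|\dot\phi|$ decrease. So $s\dot y\le C(y+g)$, and $y(t)\le g^{1-Ca}<\Delta/2$ if $a$ is small enough.

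These units therefore exceed $\Phi(u_h(t))$ by at least $\Delta/2$. Averaging over a layer and taking the infimum over $j$ gives $g\ge\hat T(g)+c\eta$. Hence $\eta\le Cg^3$, and so $g(t')-g\le Cg^3$.

This means that $g^{-2}$ changes by at most $C$ over an interval $a\ln(1/g)$ of $\ln t$. Going backwards in time, at least $cg^{-2}$ such intervals are needed to halve $g^{-2}$. Thus $\ln t\ge c\,g^{-2}\ln(1/g)$. In particular $g$ never vanishes, and $g\ge c\sqrt{\ln\ln t/\ln t}$ at large times.

{\it 2. The wall.} Let $\Psi_j=a/(j+1)$. Then $\langle\Psi\rangle_j-\Psi_j\ge2a/[3(j+1)^3]$, so $\hat T(\langle\Psi\rangle_j)>\Psi_j$ for small $a$. Initially $G_j>\Psi_j$. Since $g>0$, only finitely many layers could violate this on a bounded time interval. At a first contact we would have $G_j\ge\hat T(\langle\Psi\rangle_j)>\Psi_j$, which is impossible. With step 1, this proves the lower bound in (\ref{thm2}).

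{\it 3. Jumps cannot be slow.} Fix $t'\ge1$ and a small $\gamma>0$. Consider a unit for which $u'=u(t')$ lies outside $(u_c-\gamma^2,u_c)$, and write $\Phi=\Phi(u')$. We claim that $\phi(t)\le\Phi+\gamma$ once $t\ge t'\gamma^{-C}$.

For $s\ge2t'$ we have $\phi(s-t')-\phi(s)\le2t'/s$, while $u\le u'$ after $t'$. Equation (\ref{mct}) then gives, at time $s$,
\begin{equation}\label{up}
(1-\phi)[U(\phi)-u']\le2v_2\,\B[\phi,\phi]+Ct'/s .
\end{equation}
On $[\Phi,1]$ the left-hand side is at least $c\,\ell(\phi)^2$, where
\[
\ell(\phi)=\min\{\phi-\Phi,\ |\phi-\phi_c|+\gamma\}.
\]
For $u'\ge u_c$ this follows from $U''\ge c$ on $[\phi_c,1)$. For $u'\le u_c-\gamma^2$ it follows from the identity $(1-\phi)(U-u_c)=v_2(\phi-\phi_c)^2(\phi-\phi_c+\Delta)$, and from the fact that $\Phi$ is then a uniformly simple root. The function $\ell$ is 1-Lipschitz. On $[\Phi+\gamma,1]$ it satisfies $\ell\ge\gamma$ and $Q(\phi):=\int_\phi^1d\phi'/\ell(\phi')\le C\ln(1/\gamma)$.

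Suppose that $\phi(t)>\Phi+\gamma$. Let $s$ minimise $Q(\phi(s))-a\ln s$ over $[t',t]$, with $a\le1/4$ a small constant, and write $\ell_s=\ell(\phi(s))$. Minimality and the Lipschitz bound give
\[
\phi(r)-\phi(s)\le e(r):=\ell_s[(s/r)^a-1],\qquad t'\le r\le s .
\]
For $r<t'$ the increment is at most 1. Assume that $s\ge t'\gamma^{-3}$. Monotonicity of $\B$ in each argument gives
\[
\B[\phi,\phi]\le\B[e,e]+Ct'/s\le Ca^2\ell_s^2+C\gamma^3 .
\]
Since $\ell_s\ge\gamma$, this contradicts (\ref{up}) when $a$ and $\gamma$ are small. Hence $s<t'\gamma^{-3}$. Minimality then gives $a\ln(t/s)\le Q(\phi(t))\le C\ln(1/\gamma)$, which proves the claim.

The excluded units have weight $O(\gamma^2)$. Averaging over a layer therefore yields
\begin{equation}\label{rec}
G_j(t'\gamma^{-C})\le\hat T\big(\langle G(t')\rangle_j\big)+C\gamma .
\end{equation}

{\it 4. Iteration.} Set $t_0=1$ and $t_{i+1}=t_i\gamma_i^{-C}$, where $\gamma_i=\gamma_0(i+2)^{-2}$ for $i\ge1$ and $\gamma_0$ is small. Then $\ln t_i\le Ci\ln(i+1)$. We show by induction that, for large $A$,
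\[
G_j(t_i)\le\Psi_{ij}:=\frac A{j+1}+\frac A{\sqrt{i+1}} .
\]
This is trivial whenever $\Psi_{ij}\ge1-f$, in particular for $i=0$ or $j=0$. Otherwise put $\Psi=\Psi_{i+1,j}$. We have $\langle\Psi_i\rangle_j\le\Psi+C\Psi^3/A^2$ and $\gamma_i\le C\Psi^3/A^3$. By (\ref{rec}),
\[
G_j(t_{i+1})\le\Psi-c\Psi^3+C\Psi^3/A^2\le\Psi .
\]
At time $t$ at least $c\ln t/\ln\ln t$ steps have been completed. This proves the upper bound in (\ref{thm2}).

\end{document}
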